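\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tR}{\widetilde R}
\newcommand{\tD}{\widetilde D}
\newcommand{\tDel}{\widetilde\Delta}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hardy algebras of $E_0$-semigroups]
{Free holomorphic automorphisms and the classification of the Hardy algebras of $E_0$-semigroups}
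\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Arveson product system $E$ has a Hardy algebra $F^\infty(E)$ and a disc algebra $\cA(E)$, built from the left creation operators on the continuous Fock space $L^2(E)$. They are the continuous-time counterparts of Popescu's algebras $F_n^\infty$ and $\cA_n$. We classify these algebras up to completely isometric isomorphism (weak$^*$ continuous, in the case of $F^\infty(E)$), with no restriction on $E$.

If $E$ is of type I and index $n$, then $F^\infty(E)$ is unitarily equivalent to $F_{n+1}^\infty$. The free holomorphic automorphisms of the noncommutative ball therefore act on it, and they do not respect the time parameter. We prove that this happens only in type I. If $E$ is of type II or III, then every isomorphism comes from an isomorphism of product systems and a linear change of time.

Consequently, two $E_0$-semigroups have isomorphic Hardy algebras, or isomorphic disc algebras, if and only if they are cocycle conjugate after a linear change of time.
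\end{abstract}

\maketitle

\section*{Contents}
{\it

\quad Introduction

\begin{enumerate}
\item[1.] The Hardy algebra of a product system
\item[2.] Product systems of type I and the algebras $F_n^\infty$
\item[3.] Representations with commuting time operators
\item[4.] A Cartan type theorem for unitarily implemented automorphisms
\item[5.] Isomorphisms and automorphisms of $F^\infty(E)$ and $\cA(E)$
\end{enumerate}

\quad References

}

\section*{Introduction}

The left creation operators on the full Fock space with $n$ generators generate the noncommutative disc algebra $\cA_n$ and, in the weak$^*$ topology, the Hardy algebra $F_n^\infty$. Popescu \cite{Po-auto} showed that the completely isometric automorphisms of both algebras are the compositions with free holomorphic automorphisms of the noncommutative ball, and that these form a copy of the M\"obius group $Aut(\BB_n)$. This gave a function theoretic meaning to earlier results of Voiculescu \cite{Vo} and of Davidson and Pitts \cite{DP}. Shamovich \cite{Sh} recently proved that these maps and the inner automorphisms generate all automorphisms of $F_n^\infty$.

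A M\"obius automorphism destroys the grading by word length. This is the main difficulty in the \emph{isomorphism problem}, which asks whether an algebra of creation operators, with its grading forgotten, still determines the system it was built from. Positive answers are known for aperiodic $C^*$-correspondences \cite{MS}, multivariable dynamical systems \cite{KR}, and homogeneous noncommutative varieties \cite{SSS}, \cite{SSSS}, among others. In all these cases time is discrete. There are generators of degree one, and there is an origin at which a Schwarz lemma or a Cartan uniqueness theorem can be applied.

In this paper we solve the isomorphism problem in continuous time. Here the tensor powers of $\CC^n$ are replaced by a product system $E=(E_t)_{t>0}$ of Hilbert spaces. Arveson \cite{Ar1}, \cite{Ar} showed that product systems classify $E_0$-semigroups up to cocycle conjugacy. Those of type I are classified by their index, whereas there are uncountably many of each of the types II and III (see \cite{Pow}, \cite{Ts1}, \cite{Li}). Each $v\in E_t$ defines a left creation operator $S_v$ on $L^2(E)$, and we set
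$$
F^\infty(E):=\overline{\rm span}^{\,w^*}\{S_v:\ v\in E\},\qquad
\cA(E):=\Big\{\int_0^\infty S_{f(t)}\,dt:\ f\in L^1(E)\Big\}^{-\|\cdot\|}.
$$
These algebras have no generators of lowest degree. In type III, $F^\infty(E)$ does not even have a weak$^*$ continuous character that could serve as an origin. We know of no earlier classification result for them.

For $c>0$, let $E^{(c)}$ be the product system $(E_{ct})_{t>0}$. Our main result is the following.

{\it For arbitrary product systems $E$ and $G$, the algebras $F^\infty(E)$ and $F^\infty(G)$ are isomorphic as dual operator algebras if and only if $\cA(E)$ and $\cA(G)$ are completely isometrically isomorphic, if and only if $G\simeq E^{(c)}$ for some $c>0$. Unless $E$ is of type I, every isomorphism of either kind is induced by an isomorphism $G\simeq E^{(c)}$.}

Section 1 contains the basic properties of $F^\infty(E)$. In Section 2 we show, by a Cayley transform, that $F^\infty(E)$ is unitarily equivalent to $F_{n+1}^\infty$ when $E$ is of type I and index $n$. The automorphisms studied in \cite{Po-auto} thus account for the exceptional case of the main result.

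In Section 3 we compare two product systems which generate the same Hardy algebra and whose time operators commute. Using Lebesgue's differentiation theorem and a zero-one law, we show that the two times are proportional.

In Section 4 we prove our substitute for Cartan's theorem. A unitary which normalizes $F^\infty(E)$ carries the convolution of $L^2(E)$ to a second product. Under a regularity hypothesis, the two products satisfy a Leibniz rule up to a single scalar $b$. If $b=0$, the two time operators commute. If $b\ne0$, a linear combination of the products has an identity element, and this forces $E$ to be of type I.

In Section 5 we remove the regularity hypothesis. Given two time operators $D$ and $\tD$, we show that $-\log(e^{-D/2}e^{-\tD}e^{-D/2})$ generates a third group of automorphisms, to which Section 4 always applies. The classification and the description of the automorphism groups follow.

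Several ideas come from elsewhere. Playing two gauge groups against each other is the principle behind the disc trick of \cite{ShSo} and the two-circle trick of \cite{SSSS}. The coproduct of Section 4 is a continuous form of Voiculescu's free difference quotient \cite{Vo2}, and relation \eqref{M} is a Hilbert space form of the unital infinitesimal relation of Loday and Ronco \cite{LR}. The passage from contractions to unitary groups in Section 5 is in the spirit of L\"uscher and Mack \cite{LM}. To recognize type I we use the random sets of Tsirelson \cite{Ts2} and Liebscher \cite{Li}.

\section{The Hardy algebra of a product system}

This section fixes the notation, identifies the commutant of $F^\infty(E)$, and records some of its consequences. Our reference for product systems is \cite{Ar}. Hilbert spaces are separable, inner products are linear in the first variable, and square brackets denote closed linear span.

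A \emph{product system} is a measurable family $E=(E_t)_{t>0}$ of nonzero Hilbert spaces with a measurable associative multiplication which induces unitaries $E_s\otimes E_t\to E_{s+t}$. A \emph{unit} is a nonzero measurable section $u$ with $u_{s+t}=u_su_t$. It is \emph{normalized} if $\|u_t\|=1$ for all $t$. The system is of \emph{type I} if it is generated by its units, of \emph{type III} if it has none, and of \emph{type II} otherwise.

A \emph{representation} of $E$ on $\cK$ is a weakly measurable multiplicative map $\pi:E\to B(\cK)$ such that $\pi(w)^*\pi(v)=\ip vwI$ for $v,w\in E_t$. Note that
\begin{equation}\label{contract}
\pi(E_r)^*\pi(E_s)\subset\pi(E_{s-r}),\qquad 0<r<s.
\end{equation}
Let $P_t^\pi$ be the projection onto $[\pi(E_t)\cK]$. These projections decrease in $t$, and
\begin{equation}\label{nondeg}
P_t^\pi\uparrow I\quad\text{as } t\downarrow0.
\end{equation}
Indeed, if $x$ is orthogonal to all their ranges, then the subspaces $\pi(E_t)x$, $t>0$, are mutually orthogonal by \eqref{contract}, so $x=0$ by separability.

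We call $\pi$ \emph{singular} if $P_t^\pi\downarrow0$ as $t\to\infty$. The unitary $v\otimes x\mapsto\pi(v)x$ from $E_s\otimes\cK$ onto $P_s^\pi\cK$ carries $I\otimes P_t^\pi$ to $P_{s+t}^\pi$. Hence a singular representation has a \emph{time operator} $D_\pi\geq0$, defined by $1_{(t,\infty)}(D_\pi)=P_t^\pi$, and
\begin{equation}\label{gauge}
e^{i\theta D_\pi}\pi(v)e^{-i\theta D_\pi}=e^{i\theta s}\pi(v),\qquad v\in E_s,\ \theta\in\RR.
\end{equation}
Moreover $P_t^\pi\ne I$ for $t>0$, so $0$ is in the spectrum of $D_\pi$.

Throughout, $\cH:=L^2(E)=\int^\oplus_{(0,\infty)}E_t\,dt$, and $\cH_c\subset\cH\cap L^1(E)$ is the space of sections with bounded support. For $v\in E_s$, the left and right creation operators are given by
$$
(S_v\xi)(t):=v\,\xi(t-s),\qquad (R_v\xi)(t):=\xi(t-s)\,v\qquad (t>s),
$$
and by $0$ for $t\le s$. They commute with each other. The representation $S$ is singular. Its time operator $D$ is multiplication by $t$, and $P_t:=P_t^S$ is also the projection onto $[R(E_t)\cH]$. By the Cauchy--Schwarz inequality, $\dom D\subset L^1(E)$.

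For $f\in L^1(E)$ put $S_f:=\int S_{f(t)}dt$ and $R_f:=\int R_{f(t)}dt$. For $\xi,\eta\in\cH$, the convolution
$$
(\xi*\eta)(t):=\int_0^t\xi(s)\eta(t-s)\,ds
$$
equals $S_\xi\eta$ if $\xi\in L^1(E)$, and $R_\eta\xi$ if $\eta\in L^1(E)$. We write $\cL:=F^\infty(E)$, and $\cR$ denotes the weak$^*$ closed span of $R(E)$. Passing to the opposite product system interchanges left and right, so every statement below has a mirror image.

We use Arveson's theorem (\cite{Ar2}, \cite[Chapter 3]{Ar}) that the regular representation is irreducible: {\it only scalars commute with $S(E)\cup S(E)^*$.} Together with its mirror image, it gives
\begin{equation}\label{diag}
\cL\cap\cL^*\subset\CC I,\qquad \cR\cap\cR^*\subset\CC I.
\end{equation}

\begin{lemma}\label{poisson}
Let $K\ge0$ be selfadjoint, and let $A$ be a bounded operator which leaves the range of each $1_{(t,\infty)}(K)$ invariant. For ${\rm Im}\,z>0$, let $A(z)$ be the Poisson integral of $\theta\mapsto e^{i\theta K}Ae^{-i\theta K}$. Then $A(z)$ is analytic in $z$, $\|A(z)\|\le\|A\|$, and
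$$
e^{izK}A=A(z)e^{izK}.
$$
Moreover, $A(\theta+ir)\to e^{i\theta K}Ae^{-i\theta K}$ weak$^*$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
The bound and the limit are general properties of Poisson integrals. If $K$ has finite spectrum, then $e^{i\theta K}Ae^{-i\theta K}$ is an exponential polynomial with nonnegative frequencies, and the other assertions are clear. In general, apply this to $f_j(K)$, where the $f_j$ are nonnegative, nondecreasing, left continuous functions with finite range and $f_j(t)\to t$. Then use dominated convergence.
\end{proof}

\begin{proposition}\label{commutant}
The algebra $\cL$ contains $I$, and $\{S_\xi:\xi\in\cH_c\}$ is weak$^*$ dense in it. Moreover, $\cL=\cR'$ and $\cR=\cL'$.
\end{proposition}

\begin{proof}
Let $x$ be a vector in the infinite ampliation of $\cH$, and set
$$
\cM:=[x,\,S(E)x],\qquad \cN:=[S_\xi x:\ \xi\in\cH_c]\subset\cM.
$$
Since $S_\xi S_v=S_{R_v\xi}$, we have $S_\xi\cM\subset\cN$ for $\xi\in\cH_c$. Thus any $y\in\cM\ominus\cN$ is orthogonal to $S(E_t)\cM$ for almost every $t$. By \eqref{nondeg}, applied on $\cM$, we get $y=0$. Hence $x\in\cN$, which shows that $I$ is a weak$^*$ limit of operators $S_\xi$. Since $S_vS_\xi=S_{S_v\xi}$, so is every element of $\cL$.

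Now let $A\in\cR'$ and $\xi\in\cH_c$. The operator $X:=AS_\xi$ leaves each $[R(E_t)\cH]$ invariant, so Lemma \ref{poisson} applies to it with $K=D$. For $\eta\in\cH_c$ and $r>0$,
$$
X(ir)e^{-rD}\eta=e^{-rD}R_\eta A\xi=(e^{-rD}A\xi)*(e^{-rD}\eta).
$$
As $f:=e^{-rD}A\xi$ is in $L^1(E)$, this gives $X(ir)=S_f\in\cL$. Letting $r\downarrow0$, we obtain $AS_\xi\in\cL$, and then $A\in\cL$ by the first part. The last equality is the mirror image.
\end{proof}

A \emph{Hilbert space of isometries} is a closed space $\mathcal X$ of operators with $\mathcal X^*\mathcal X\subset\CC I$. Its \emph{support} is the projection onto $[\mathcal X\cH]$.

\begin{lemma}\label{unique}
\begin{enumerate}
\item[(i)] Two Hilbert spaces of isometries in $\cL$ with the same support are equal.
\item[(ii)] If $x\in B(E_t)$ belongs to $B(E_s)\otimes I_{E_{t-s}}$ for every $s\in(0,t)$, then $x$ is a scalar.
\end{enumerate}
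\end{lemma}

\begin{proof}
(i) Let $X$ belong to the first space, and let $\{Y_j\}$ be an orthonormal basis of the second. Then $X=\sum_jY_j(Y_j^*X)$. For $B\in\cR$ we have $XB=BX=\sum_jY_jB(Y_j^*X)$, so $Y_j^*X\in\cR'=\cL$. By symmetry $X^*Y_j\in\cL$. Thus each $Y_j^*X$ is a scalar by \eqref{diag}, and $X$ belongs to the second space.

(ii) There are operators $x_s\in B(E_s)$, $s>0$, with $x_t=x$ and $x_{s+r}=x_s\otimes I$. The decomposable operator $(x_s)$ on $\cH$ and its adjoint commute with $R(E)$, so it is a scalar.
\end{proof}

\begin{lemma}\label{riesz}
Let $\xi,\psi\in\cH\cap L^1(E)$. Then
\begin{equation}\label{dirichlet}
S_\psi^*S_\xi=S_{S_\psi^*\xi}+S^*_{S_\xi^*\psi}.
\end{equation}
If $A\in\cL$ and $A^*\psi\in L^1(E)$, then $S_\psi^*A-S_{A^*\psi}^*\in\cL$.
\end{lemma}

\begin{proof}
To get \eqref{dirichlet}, split $\iint S_{\psi(s)}^*S_{\xi(t)}\,ds\,dt$ along the diagonal and use \eqref{contract}.

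Fix $v\in E_s$. The commutator $R_v^*S_\psi-S_\psi R_v^*$ vanishes on $P_s\cH=[R(E_s)\cH]$. If $\zeta\in(I-P_s)\cH$, then $B:=R_\zeta^*R_v$ lies in $\cR$ by the mirror image of \eqref{contract}, and the commutator sends $\zeta$ to $R_v^*R_\zeta\psi=B^*\psi$. The same holds with $A^*\psi$ in place of $\psi$. Hence the commutator of $R_v^*$ with $A^*S_\psi-S_{A^*\psi}$ vanishes on $P_s\cH$ and sends $\zeta$ to $A^*B^*\psi-B^*A^*\psi=0$. Take adjoints and apply Proposition \ref{commutant}.
\end{proof}

\section{Product systems of type I and the algebras $F_n^\infty$}

Here we identify the Hardy algebras of the systems of type I, and we recall a criterion for a system to be of this type.

Let $H_n$ be a Hilbert space of dimension $n\in\{0,1,\ldots,\infty\}$ with orthonormal basis $\{e_i\}$. The exponential system $\Gamma^n$ has as fibres the symmetric Fock spaces
$$
\Gamma^n_t=\bigoplus_{m\geq0}L^2\big(\{0<t_1<\cdots<t_m<t\};H_n^{\otimes m}\big),
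$$
and its multiplication is concatenation. Arveson \cite{Ar1}, \cite{Ar} proved that every system of type I is isomorphic to exactly one $\Gamma^n$, where $n$ is called the \emph{index}. He also showed that the units of $\Gamma^n$ are
\begin{equation}\label{units}
t\mapsto e^{zt}(1\oplus x\oplus x^{\otimes2}\oplus\cdots),\qquad (z,x)\in\CC\times H_n.
\end{equation}

\begin{theorem}\label{typeI}
The algebra $F^\infty(\Gamma^n)$ is unitarily equivalent to $F_{n+1}^\infty$.
\end{theorem}

\begin{proof}
Use the gaps $t_1,t_2-t_1,\ldots,t-t_m$ as coordinates. Then
$$
\cH=\bigoplus_{m\ge0}L\otimes(H_n\otimes L)^{\otimes m},\qquad L:=L^2(0,\infty).
$$
Let $u$ be the unit \eqref{units} with $z=0$ and $x=0$. Then $S_{u_t}$ is translation by $t$ in the first factor $L$, and $R_{u_t}$ is translation by $t$ in the last one. The Laguerre functions $\ell_j$, $j\ge0$, with Laplace transforms $\sqrt2\,(p-1)^j(p+1)^{-j-1}$, form an orthonormal basis of $L$. Define
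\begin{align*}
X_0&:=I-2\int_0^\infty e^{-t}S_{u_t}dt,& X_i\xi&:=\ell_0\otimes e_i\otimes\xi,\\
Y_0&:=I-2\int_0^\infty e^{-t}R_{u_t}dt,& Y_i\xi&:=\xi\otimes e_i\otimes\ell_0.
\end{align*}
The operators $X_0$ and $Y_0$ replace $\ell_j$ by $\ell_{j+1}$ in the first and last factor, respectively. Label the basis vector $\ell_{j_0}\otimes e_{i_1}\otimes\ell_{j_1}\otimes\cdots\otimes e_{i_m}\otimes\ell_{j_m}$ by the word $g_0^{j_0}g_{i_1}g_0^{j_1}\cdots g_{i_m}g_0^{j_m}$ in $n+1$ free letters $g_0,g_1,\ldots$. This identifies $\cH$ with the full Fock space, the $X_i$ with its left creation operators, and the $Y_i$ with its right creation operators.

Each $X_i$ commutes with $R(E)$, so $F_{n+1}^\infty\subset\cL$ by Proposition \ref{commutant}. Each $Y_i$ commutes with $S(E)$. Since the commutant of the right creation operators is $F_{n+1}^\infty$ (see \cite{Po-analytic}), we also have $\cL\subset F_{n+1}^\infty$.
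\end{proof}

The automorphism of $F^\infty(\Gamma^n)$ which changes the sign of $X_0$ and fixes the other $X_i$ does not permute the spaces $S(\Gamma^n_t)$. Indeed, on the summand $m=0$ the image of $S_{u_t}$ multiplies Laplace transforms by $e^{-t/p}$, whereas the elements of $S(\Gamma^n_s)$ compress to multiples of $e^{-sp}$.

Now let $u$ be a normalized unit of an arbitrary product system $E$. For $J=[a,b]\subset[0,\tau]$, let $p_J$ be the projection of $E_\tau$ onto $E_a\otimes u_{b-a}\otimes E_{\tau-b}$. The following result is in \cite[Chapter 3]{Li}; see also \cite{Ts2}.

\begin{theorem}[Liebscher]\label{random}
There is a projection-valued measure $Q$ on the space of closed sets $Z\subset[0,\tau]$ such that $p_J=Q\{Z:Z\cap J=\emptyset\}$ for all $J$. The range of $Q\{Z: Z\text{ is finite}\}$ is the fibre at $\tau$ of the subsystem generated by all the units of $E$.
\end{theorem}

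\begin{corollary}\label{criterion}
Suppose that, for some $\tau>0$, the vectors $x\in E_\tau$ with
$$
\liminf_{\epsilon\downarrow0}\frac1\epsilon\int_0^{\tau-\epsilon}\|(I-p_{[s,s+\epsilon]})x\|^2\,ds<\infty
$$
are total in $E_\tau$. Then $E$ is of type I.
\end{corollary}

\begin{proof}
The expression under the limit is the integral, with respect to $\ip{Q(dZ)x}x$, of $\epsilon^{-1}$ times the Lebesgue measure of $\{s\in[0,\tau-\epsilon]:Z\cap[s,s+\epsilon]\neq\emptyset\}$. If $Z$ is infinite, this integrand tends to infinity. By Fatou's lemma, $Q\{Z\text{ is finite}\}=I$. So the units generate $E_\tau$, and therefore every fibre.
\end{proof}

\section{Representations with commuting time operators}

We say that a representation of a product system on $\cH$ \emph{spans} $\cL$ if the weak$^*$ closed span of its range is $\cL$. In this section we show that two such representations with commuting time operators differ by a linear change of time. Commutation of selfadjoint operators always refers to their spectral projections.

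\begin{theorem}\label{commuting}
Let $\pi$ and $\tilde\pi$ be singular representations of product systems $G$ and $\widetilde G$ on $\cH$, both spanning $\cL$. If $D_\pi$ and $D_{\tilde\pi}$ commute, then there is $c>0$ such that $D_{\tilde\pi}=cD_\pi$ and $\tilde\pi(\widetilde G_{cs})=\pi(G_s)$ for all $s>0$.
\end{theorem}

\begin{proof}
We identify the fibres $G_s$ and $\widetilde G_t$ with their images in $\cL$. By \eqref{gauge}, the groups $\gamma_\theta:={\rm Ad}\,e^{i\theta D_\pi}$ and $\tilde\gamma_\theta:={\rm Ad}\,e^{i\theta D_{\tilde\pi}}$ preserve $\cL$.

Since $\tilde\gamma_\theta(G_s)$ has support $\tilde\gamma_\theta(P_s^\pi)=P_s^\pi$, Lemma \ref{unique} gives $\tilde\gamma_\theta(G_s)=G_s$. Thus $\tilde\gamma_\theta$ restricts to a continuous unitary group $e^{i\theta\kappa_s}$ on $G_s$, and
$$
\kappa_{s+t}=\kappa_s\otimes I+I\otimes\kappa_t.
$$
On $P_s^\pi\cH\simeq G_s\otimes\cH$, the operator $D_{\tilde\pi}$ acts as $\kappa_s\otimes I+I\otimes D_{\tilde\pi}$. As $D_{\tilde\pi}\ge0$ has $0$ in its spectrum, we get $\kappa_s\ge0$.

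Let $Q(s,t)$ be the support of $1_{[0,t]}(\kappa_s)G_s$. We claim that there is $c\in[0,\infty)$ such that
\begin{equation}\label{slope}
\kappa_s\geq cs\quad(s>0),\qquad
\text{\rm SOT-}\lim_{\epsilon\downarrow0}Q(\epsilon,\sigma\epsilon)=I\quad(\sigma>c).
\end{equation}
The operators $h_r:=\kappa_r\otimes I$ on $G_1=G_r\otimes G_{1-r}$, $0<r<1$, commute and increase with $r$. Regard them as measurable functions on a probability space, and set
$$
f(r,\omega):=\inf\{h_q(\omega):\ q>r,\ q\text{ rational}\}.
$$
This is nondecreasing in $r$. By the theorems of Lebesgue and Fubini, almost every $r$ has the property that $f(\cdot,\omega)$ has a finite derivative $f'(r,\omega)$ for almost all $\omega$. For such $r$ we have $h_r=f(r,\cdot)$ almost surely.

Fix a sequence $\epsilon_j\downarrow0$. For almost every $r$, the points $r$ and $r+\epsilon_j$ (for large $j$) all have this property. Since $h_{r+\epsilon}-h_r=I\otimes\kappa_\epsilon\otimes I$, it follows that
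$$
I_{G_r}\otimes(I+\kappa_{\epsilon_j}/\epsilon_j)^{-1}\otimes I\longrightarrow(1+f'(r,\cdot))^{-1}
$$
strongly. By Lemma \ref{unique}(ii), applied to $G_{1-r}$, the limit is a scalar $(1+c)^{-1}$. Strong convergence to a scalar is unaffected by tensoring with an identity operator. Hence $c$ does not depend on $r$, and $(I+\kappa_{\epsilon_j}/\epsilon_j)^{-1}\otimes I\to(1+c)^{-1}$ on every $G_s$. Thus $f'=c$ almost everywhere, and so $c$ does not depend on the sequence either.

We obtain $\kappa_r\ge cr$ for almost all $r<1$. The same holds for all $r$, because the bottom of the spectrum of $\kappa_r$ is a nonnegative additive function of $r$. If $\sigma>c$, then $Q(\epsilon_j,\sigma\epsilon_j)\to I$ strongly on each $P_s^\pi\cH\simeq G_s\otimes\cH$. Together with \eqref{nondeg}, this proves \eqref{slope}.

Define $\tilde\kappa_t$, $\widetilde Q(t,s)$, and $\tilde c$ by interchanging the two representations. We show next that
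\begin{equation}\label{orth}
Q(s,t_1)\,\widetilde Q(t,s_1)=0\qquad\text{if } s_1<s\text{ and }t_1<t.
\end{equation}
Let $v\in1_{[0,t_1]}(\kappa_s)G_s$ and $w\in1_{[0,s_1]}(\tilde\kappa_t)\widetilde G_t$. Choose $s_2\in(s_1,s)$ and $g\in L^1(\RR)$ such that $\int g(\theta)e^{i\theta r}d\theta$ equals $1$ for $r\in[0,s_1]$ and $0$ for $r\ge s_2$. The weak$^*$ continuous map $\int g(\theta)\gamma_\theta\,d\theta$ fixes $w$, and it sends $\cL$ into the weak$^*$ closed span of the $G_r$ with $r<s_2$. By \eqref{contract}, $w^*v$ is in $\cL$ and has range in $P^\pi_{s-s_2}\cH\ne\cH$. By symmetry, $v^*w\in\cL$. So $w^*v$ is a scalar which is not surjective, and \eqref{orth} follows.

Suppose that $c\tilde c<1$. Choose $\sigma>0$ and $\sigma_1,\sigma_2$ with $c<\sigma_1<\sigma$ and $\tilde c<\sigma_2<1/\sigma$. The projections $Q(\epsilon,\sigma_1\epsilon)$ and $\widetilde Q(\sigma\epsilon,\sigma_2\sigma\epsilon)$ are orthogonal by \eqref{orth}, yet both tend strongly to $I$. This is impossible, so $c\tilde c\ge1$.

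By \eqref{slope}, $D_{\tilde\pi}\geq cs$ on $P_s^\pi\cH$ for every $s$. Since the time operators commute, $D_{\tilde\pi}\ge cD_\pi$, and likewise $D_\pi\geq\tilde cD_{\tilde\pi}$. Hence $c\tilde c=1$ and $D_{\tilde\pi}=cD_\pi$. Finally, $\widetilde G_{cs}$ and $G_s$ have the same support, so they coincide by Lemma \ref{unique}.
\end{proof}

\section{A Cartan type theorem for unitarily implemented automorphisms}

The goal of this section is to show that a sufficiently regular automorphism of $\cL$ carries $D$ to an operator commuting with $D$, unless $E$ is of type I.

Identify $\cH\otimes\cH$ with $\iint^\oplus E_{s+t}\,ds\,dt$, and define
$$
\Delta:\dom D^{1/2}\to\cH\otimes\cH,\qquad(\Delta x)(s,t):=x(s+t).
$$
Then $\|\Delta x\|=\|D^{1/2}x\|$. Moreover $\ip{\Delta x}{\psi\otimes\zeta}=\ip x{\psi*\zeta}$ whenever one of the vectors $\psi,\zeta\in\cH$ is in $L^1(E)$. We write $U_\theta:=e^{i\theta D}$.

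\begin{lemma}\label{coproduct}
\begin{enumerate}
\item[(i)] Let $x\in\cH$ and $Y\in\cH\otimes\cH$. Suppose that $\ip x{\psi*\zeta}=\ip Y{\psi\otimes\zeta}$ for all $\psi,\zeta$ in a dense subspace of $\cH$ contained in $L^1(E)$. Then $x\in\dom\Delta$ and $\Delta x=Y$.
\item[(ii)] If $y\in\cH_c$, $A\in\cL$, and $B\in\cR$, then $(A^*\otimes B^*)\Delta y=\Delta(A^*B^*y)$.
\item[(iii)] If $x,y\in\dom\Delta$, then $i\theta\ip{(U_\theta\otimes I)\Delta x}{\Delta y}=\ip{(U_\theta-I)x}y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $\zeta$, the equality extends by continuity to all $\psi\in\cH$. For fixed $\psi\in\cH_c$, it then extends to all $\zeta$. Taking $\psi,\zeta\in\cH_c$ gives $x(s+t)=Y(s,t)$ almost everywhere.

(ii) We have $A^*y\in\cH_c$ and $\ip y{R_\zeta A\psi}=\ip{A^*y}{R_\zeta\psi}$ for $\zeta\in\cH_c$. This settles the case $B=I$, and the case $A=I$ is its mirror image.

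(iii) Integrate $i\theta e^{i\theta s}$ over $0<s<\tau$, where $\tau=s+t$.
\end{proof}

Call a unitary $W\in B(\cH)$ \emph{regular} if $W\cL W^*=\cL$ and there is a dense subspace $\cV\subset\cH$ such that
$$
\cL^*\cV\subset\cV,\qquad\cR^*\cV\subset\cV,\qquad\cV\cup W^*\cV\subset\dom D.
$$
Fix such $W$ and $\cV$. By Proposition \ref{commutant}, $W\cR W^*=\cR$. For $\xi\in\cV$, set
$$
\tS_\xi:=WS_{W^*\xi}W^*\in\cL,\qquad\tR_\xi:=WR_{W^*\xi}W^*\in\cR,
$$
and let $\tD:=WDW^*$ and $\tDel:=(W\otimes W)\Delta W^*$. Note that $\tS_\xi\eta=\tR_\eta\xi$ for $\xi,\eta\in\cV$. Lemmas \ref{riesz} and \ref{coproduct} carry over to these objects by conjugation.

\begin{proposition}\label{leibniz}
There is $b\in\CC$ such that, for all $\xi,\psi,\eta,\zeta\in\cV$,
\begin{align}
S_\psi^*\tS_\xi&=\tS_{S_\psi^*\xi}+S^*_{\tS_\xi^*\psi}+b\ip\xi\psi I,\label{left}\\
R_\zeta^*\tR_\eta&=\tR_{R_\zeta^*\eta}+R^*_{\tR_\eta^*\zeta}+b\ip\eta\zeta I.\label{right}
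\end{align}
\end{proposition}

\begin{proof}
All the subscripts belong to $\cV$, so
$$
X:=S_\psi^*\tS_\xi-\tS_{S_\psi^*\xi}-S^*_{\tS_\xi^*\psi},\qquad
Y:=R_\zeta^*\tR_\eta-\tR_{R_\zeta^*\eta}-R^*_{\tR_\eta^*\zeta}
$$
are bounded operators. Lemma \ref{riesz} with $A=\tS_\xi$ shows that $X\in\cL$. The same lemma for $\tS$, with $A=S_\psi$, shows that $X^*\in\cL$. By \eqref{diag}, $X=\beta(\xi,\psi)I$ for a scalar $\beta(\xi,\psi)$. In the same way, $Y=\beta_1(\eta,\zeta)I$.

Now $\ip{X\eta}\zeta$ and $\ip{Y\xi}\psi$ are both equal to
$$
\ip{\tS_\xi\eta}{\psi*\zeta}-\ip\xi{\psi*\tR_\eta^*\zeta}-\ip\eta{(\tS_\xi^*\psi)*\zeta}.
$$
Hence $\beta(\xi,\psi)\ip\eta\zeta=\beta_1(\eta,\zeta)\ip\xi\psi$ identically. Therefore $\beta$ and $\beta_1$ are the same multiple of the inner product.
\end{proof}

\begin{proposition}\label{bzero}
If $b=0$, then $\tD$ commutes with $D$.
\end{proposition}

\begin{proof}
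Let $\xi,\eta\in\cV$, and put $A:=\tS_\xi$ and $B:=\tR_\eta$, so that $A\eta=B\xi$. Since $b=0$, the last display of the preceding proof vanishes. By Lemma \ref{coproduct}(i),
$$
\Delta(A\eta)=(A\otimes I)\Delta\eta+(I\otimes B)\Delta\xi.
$$
Write $U:=U_\theta$. Apply $i\theta\,U\otimes I$ to this equality and take the inner product with $\Delta y$, where $y\in\cH_c$. Since $UAU^*\in\cL$, parts (ii) and (iii) of Lemma \ref{coproduct} give
$$
(U-I)A\eta=UAU^*(U-I)\eta+B(U-I)\xi.
$$
This simplifies to $U\tS_\xi U^*\eta=\tR_\eta U\xi$. Thus, for $x\in\dom\tDel$,
$$
\ip{\tDel x}{U\xi\otimes\eta}=\ip{U^*x}{\tS_\xi U^*\eta}.
$$
Both sides are continuous in $\eta$, so we may replace $\eta$ by $U\eta$. Lemma \ref{coproduct}(i) for $\tDel$ then shows that $U^*x\in\dom\tDel$ and $\tDel U^*x=(U^*\otimes U^*)\tDel x$. Hence every $U_\theta$ preserves the closed form $\|\tD^{1/2}x\|^2$, and therefore commutes with $\tD$.
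\end{proof}

\begin{proposition}\label{bnonzero}
If $b\ne0$, then $E$ is of type I.
\end{proposition}

\begin{proof}
Put $\lambda:=-b/(2|b|^2)$, so that $\lambda\bar b+\bar\lambda b=-1$. For $\xi\in\cV$, define
$$
M_\xi:=\tS_\xi+\lambda S_\xi\in\cL,\qquad N_\xi:=\tR_\xi+\lambda R_\xi\in\cR.
$$
Then $M_\xi\eta=N_\eta\xi$ for $\xi,\eta\in\cV$. Expand $M_\psi^*M_\xi$ using \eqref{left}, its adjoint, and \eqref{dirichlet} for $S$ and for $\tS$. The result is
\begin{equation}\label{M}
M_\psi^*M_\xi=M_{M_\psi^*\xi}+M^*_{M_\xi^*\psi}-\ip\xi\psi I,\qquad\xi,\psi\in\cV.
\end{equation}
By \eqref{right}, the same relation holds for $N$.

We first construct an identity element for the product $(\xi,\eta)\mapsto M_\xi\eta$. Take a unit vector $\xi\in\cV$ and set $\xi_1:=M_\xi^*\xi\in\cV$. By \eqref{M}, $M_{\xi_1}+M_{\xi_1}^*\geq I$. Thus $\|I-\epsilon M_{\xi_1}\|<1$ for small $\epsilon>0$, and $M_{\xi_1}$ is invertible in $\cL$. Likewise, some $N_{\eta_1}$ is invertible in $\cR$. Let $k:=M_{\xi_1}^{-1}\xi_1$. For $\eta\in\cV$ we have $N_\eta k=M_{\xi_1}^{-1}N_\eta\xi_1=\eta$. In particular $k=N_{\eta_1}^{-1}\eta_1$, and the mirror argument completes the proof of
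\begin{equation}\label{identity}
M_\xi k=\xi=N_\xi k,\qquad\xi\in\cV.
\end{equation}

Next we show that $k$ is an eigenvector for $\cL^*$. Given $\zeta\in\cV$, put $\psi:=(M_{\xi_1}^*)^{-1}\zeta\in\cV$. Apply \eqref{M}, with $\xi=\xi_1$, to the vector $k$. By \eqref{identity},
$$
M_\zeta^*k=\ip{\xi_1}\psi k=\ip k\zeta k.
$$
Therefore $\ip{N_\eta\zeta}k=\ip\zeta k\ip\eta k$ for $\eta,\zeta\in\cV$, and by continuity for all $\zeta\in\cH$. If $A\in\cL$, then $A\eta=N_\eta Ak$, so $\ip{A\eta}k=\ip{Ak}k\ip\eta k$. Thus $A^*k=\overline{\chi(A)}k$, where $\chi(A):=\ip{Ak}k$ is a weak$^*$ continuous character of $\cL$.

Define $w_s\in E_s$ by $\chi(S_v)=\ip v{w_s}$, $v\in E_s$. This section is measurable and multiplicative. Summing $S_vS_v^*k$ over an orthonormal basis of $E_s$ gives
\begin{equation}\label{eigen}
P_sk=S_{w_s}k.
\end{equation}
So $\|w_s\|=\|P_sk\|/\|k\|$ decreases from $1$ to $0$. Hence $w_s=e^{-\rho s}u_s$ for some $\rho>0$ and a normalized unit $u$. In particular $k\in\dom D$. For $\xi,\eta\in\cV$ we have $M_\xi S_k\eta=M_\xi R_\eta k=R_\eta\xi$, that is,
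\begin{equation}\label{factor}
S_\xi=M_\xi S_k.
\end{equation}
It follows that $\ip{\xi*\eta}k=\chi(S_k)\ip\xi k\ip\eta k$, so $\Delta k$ is a multiple of $k\otimes k$. On the other hand, $\Delta k=w\otimes k$ by \eqref{eigen}. Therefore $k$ is a multiple of $w$.

Put $V_t:=S_{u_t}$. Since $S_k$ is a multiple of $\int_0^\infty e^{-\rho t}V_t\,dt$, we have $\|S_k(V_\epsilon-I)\|=O(\epsilon)$. Let $\eta\in\cV$. Relation \eqref{factor} says that
$$
\Delta\eta=(I\otimes S_k^*)(\tDel\eta+\bar\lambda\Delta\eta).
$$
Hence $\|(I\otimes V_\epsilon^*)\Delta\eta-\Delta\eta\|=O(\epsilon)$. With the projections $p_J$ associated with $u$, we obtain
\begin{align*}
\int_\epsilon^\infty\!\!\int_0^{\tau-\epsilon}\|(I-p_{[s,s+\epsilon]})\eta(\tau)\|^2\,ds\,d\tau
&\le\|(I\otimes(I-V_\epsilon V_\epsilon^*))\Delta\eta\|^2\\
&=\|\Delta\eta\|^2-\|(I\otimes V_\epsilon^*)\Delta\eta\|^2=O(\epsilon).
\end{align*}
By Fatou's lemma, $\eta(\tau)$ satisfies the condition of Corollary \ref{criterion} for almost every $\tau$. As $\eta$ runs over a countable dense subset of $\cV$, the vectors $\eta(\tau)$ are total in $E_\tau$ for almost every $\tau$. So $E$ is of type I.
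\end{proof}

\begin{theorem}\label{cartan}
If $E$ is not of type I and $W$ is a regular unitary, then $WDW^*=cD$ for some $c>0$.
\end{theorem}

\begin{proof}
By Propositions \ref{bzero} and \ref{bnonzero}, $WDW^*$ commutes with $D$. Apply Theorem \ref{commuting} to the representations $S$ and $v\mapsto WS_vW^*$.
\end{proof}

\section{Isomorphisms and automorphisms of $F^\infty(E)$ and $\cA(E)$}

We now show that, outside type I, the algebra $\cL$ is spanned by only one product system, up to the scale of time. From this we deduce the classification and compute the automorphism groups.

\begin{theorem}\label{rigidity}
Suppose that $E$ is not of type I. Let $\pi$ be a representation of a product system $G$ on $L^2(E)$ which spans $F^\infty(E)$. Then there is $c>0$ such that $\pi(G_t)=S(E_{ct})$ for all $t>0$.
\end{theorem}

\begin{proof}
The projection $\lim_{t\to\infty}P_t^\pi$ commutes with $\pi(G)$, hence with $\cL$, so it is $0$ or $I$. Suppose that it is $I$, and let $\{v_j\}$ be an orthonormal basis of $G_t$. Every $B\in\cR$ then equals $\sum_j\pi(v_j)B\pi(v_j)^*$, so $B^*$ also commutes with $\pi(G_t)$. As $t$ is arbitrary, $B$ is a scalar, which is absurd. Thus $\pi$ is singular.

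Let $\cM$ be either $\cL$ or $\cR=\cL'$. It is normalized by $e^{i\theta D}$ and $e^{i\theta D_\pi}$, and it leaves the ranges of all $P_t$ and $P_t^\pi$ invariant. Set
$$
T:=e^{-D/2}e^{-D_\pi}e^{-D/2},\qquad K:=-\log T,\qquad W_\theta:=e^{i\theta K}.
$$
This makes sense because $T$ is an injective positive contraction. We claim that each $W_\theta$ is regular.

Let $A\in\cM$. By repeated use of Lemma \ref{poisson}, there are $A_m\in\cM$ with
$$
T^mA=A_mT^m,\qquad\|A_m\|\le\|A\|,\qquad m=1,2,\ldots.
$$
The range of $1_{[t,\infty)}(K)$ consists of the vectors $x$ with $\|T^mx\|=O(e^{-mt})$, so it is invariant under $A$. The same then holds for $1_{(t,\infty)}(K)$. Hence Lemma \ref{poisson} applies to $K$ and $A$, and $A(im)=A_m$.

If a normal functional $\omega$ annihilates $\cM$, then $\omega(A(z))$ is bounded and analytic in the upper half-plane and vanishes at $i,2i,3i,\ldots$. These points violate the Blaschke condition, so $\omega(A(z))\equiv0$. Passing to boundary values, we get $W_\theta AW_\theta^*\in\cM$ for all $\theta\in\RR$. Thus $W_\theta\cL W_\theta^*=\cL$.

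Let $\cV_t$ be the range of $1_{[0,t]}(K)$, and let $\cV:=\bigcup_{t>0}\cV_t$. Then $\cV$ is dense, and each $\cV_t$ is invariant under $\cL^*$, $\cR^*$, and all $W_\theta$. Since $DT$ is bounded and $T$ is invertible on $\cV_t$, the operator $D$ is defined and bounded on $\cV_t$. This proves the claim.

By Theorem \ref{cartan}, $W_\theta DW_\theta^*=c(\theta)D$, and $\theta\mapsto c(\theta)$ is a homomorphism from $\RR$ into the multiplicative group $(0,\infty)$. For $0\ne\xi\in\cV$, the quantity $c(\theta)\|D\xi\|=\|DW_\theta^*\xi\|$ is bounded in $\theta$. Hence $c(\theta)\equiv1$, and $D$ commutes with $T$. Since $e^{-D/2}$ is injective and has dense range, $e^{i\theta D}$ commutes with $e^{-D_\pi}$. Theorem \ref{commuting} now completes the proof.
\end{proof}

From now on, an \emph{isomorphism} $\cA(G)\to\cA(E)$ is a completely isometric algebra isomorphism. An \emph{isomorphism} $F^\infty(G)\to F^\infty(E)$ is a completely isometric algebra isomorphism which is a weak$^*$ homeomorphism.

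\begin{lemma}\label{disint}
Let $\varphi$ be an isomorphism of either kind. Then there is a representation $\pi$ of $G$ on $L^2(E)$ which spans $F^\infty(E)$ and satisfies $\varphi(S_f)=\int\pi(f(t))\,dt$ for $f\in L^1(G)$.
\end{lemma}

\begin{proof}
The disc algebras do not contain $I$, since $\|(I-P_t)S_f\|\to0$ as $t\downarrow0$. By Meyer's unitization theorem and Arveson's extension theorem (see \cite{BL}), in both cases $\varphi$ and $\varphi^{-1}$ extend to unital completely positive maps $\Phi$ on $B(L^2(G))$ and $\Psi$ on $B(\cH)$.

Let $\xi\in\cH_c$ and $X:=\varphi^{-1}(S_\xi)$. By \eqref{dirichlet}, $S_\xi^*S_\xi=S_h+S_h^*$ with $h\in\cH_c$. The Schwarz inequality for $\Psi$ gives $X^*X\le\varphi^{-1}(S_h)+\varphi^{-1}(S_h)^*$. Hence
$$
\Phi(X^*X)\le S_h+S_h^*=\Phi(X)^*\Phi(X).
$$
This is the case of equality in the Schwarz inequality for $\Phi$, so $\Phi(YX)=\Phi(Y)\varphi(X)$ for all $Y$.

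Let $g\in L^2(G)$ have bounded support. We claim that
\begin{equation}\label{mult}
\Phi(S_g^*A)=\varphi(S_g)^*\varphi(A)
\end{equation}
for every $A$ in the domain of $\varphi$. In the disc algebra case, the operators $X$ above are norm dense, and \eqref{mult} follows. In the Hardy algebra case they are weak$^*$ dense, by Proposition \ref{commutant}. By Lemma \ref{riesz}, the left side of \eqref{mult} equals
$$
\varphi(S_g^*A-S_{A^*g}^*)+\varphi(S_{A^*g})^*.
$$
This is weak$^*$ continuous in $A$, because $A^*g$ depends weakly continuously on $A$ and is supported in a fixed bounded interval. So \eqref{mult} holds in both cases.

For $f,g\in L^2(G)$ with bounded support and $v,w\in G_t$, relation \eqref{mult} gives
$$
\varphi(S_wS_g)^*\varphi(S_vS_f)=\ip vw\,\varphi(S_g)^*\varphi(S_f).
$$
The operators $\varphi(S_f)$ are weak$^*$ dense in $\cL$, which contains $I$, so their ranges are total. Therefore the formula $\pi(v)\varphi(S_f)x:=\varphi(S_vS_f)x$ defines a multiplicative map $\pi:G\to B(\cH)$ with $\pi(w)^*\pi(v)=\ip vwI$. By the same density, $\pi(v)\in\cL$.

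For $x,y\in\cH$, the functional $f\mapsto\ip{\varphi(S_f)x}y$ is bounded on $L^1(G)$, so it is given by a bounded measurable section. Fubini's theorem now shows that $\pi$ is measurable and that, for $g\in L^1(G)$,
$$
\int\pi(g(t))\,dt\ \varphi(S_f)=\varphi(S_{g*f})=\varphi(S_g)\varphi(S_f).
$$
This gives the formula for $\varphi(S_g)$, and it follows that $\pi$ spans $\cL$.
\end{proof}

An isomorphism of product systems $\iota:G\to E^{(c)}$ defines a unitary $\Lambda_\iota:L^2(G)\to L^2(E)$ by $(\Lambda_\iota\xi)(ct):=c^{-1/2}\iota(\xi(t))$. It satisfies $\Lambda_\iota S_v\Lambda_\iota^*=S_{\iota(v)}$. We can now prove the main result.

\begin{theorem}\label{main}
For arbitrary product systems $E$ and $G$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $G$ is isomorphic to $E^{(c)}$ for some $c>0$;
\item[(ii)] $F^\infty(G)$ and $F^\infty(E)$ are unitarily equivalent;
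\item[(iii)] $F^\infty(G)$ and $F^\infty(E)$ are isomorphic;
\item[(iv)] $\cA(G)$ and $\cA(E)$ are isomorphic.
\end{enumerate}
If $E$ is not of type I, then every isomorphism in {\rm(iii)} or {\rm(iv)} equals ${\rm Ad}\,\Lambda_\iota$ for a unique $c>0$ and a unique isomorphism $\iota:G\to E^{(c)}$.
\end{theorem}

\begin{proof}
The unitary $\Lambda_\iota$ shows that (i) implies (ii) and (iv), and (ii) clearly implies (iii). Let $\varphi$ be an isomorphism as in (iii) or (iv), and let $\pi$ be given by Lemma \ref{disint}.

Suppose that $E$ is not of type I. By Theorem \ref{rigidity}, the equation $\pi(v)=S_{\iota(v)}$ defines a multiplicative family of unitaries $\iota:G_t\to E_{ct}$. It is measurable because $\ip{\iota(v)}wI=S_w^*\pi(v)$. The maps $\varphi$ and ${\rm Ad}\,\Lambda_\iota$ agree on all $S_f$, so they are equal. Since $\varphi$ determines $\pi$, it determines $c$ and $\iota$. If $G$ is not of type I, apply the same argument to $\varphi^{-1}$.

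It remains to treat $E=\Gamma^n$ and $G=\Gamma^m$, where we must show that $n=m$. Let $d\le n+1$ be finite. By Theorem \ref{typeI}, evaluation at the points $\lambda\in\BB_d$ gives distinct weak$^*$ continuous characters $\chi_\lambda$ of $F^\infty(E)$, and $\chi_\lambda(A)$ is holomorphic in $\lambda$ (see \cite{DP}). The formula $\ip v{w_t^\lambda}:=\chi_\lambda(\pi(v))$ defines units $w^\lambda$ of $G$. They are distinct because $\pi$ spans $F^\infty(E)$.

Assume that $m<\infty$, and let $(z(\lambda),x(\lambda))$ be the parameters of $w^\lambda$ in \eqref{units}. For every $t$, the functions $e^{z(\lambda)t}$ and $e^{z(\lambda)t}x(\lambda)$ are continuous in $\lambda$. Hence so are $z(\lambda)$ and $x(\lambda)$. We obtain a continuous injection of $\BB_d$ into $\CC^{m+1}$, so $d\le m+1$ by invariance of domain. Thus $n\le m$, which is trivially true if $m=\infty$. By symmetry, $n=m$.
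\end{proof}

For an $E_0$-semigroup $\alpha$ on $B(\cK)$, with $\cK$ infinite dimensional, let $E_\alpha$ be its product system. Its fibres are the spaces $\{V:\alpha_t(X)V=VX\text{ for all }X\}$. Arveson \cite{Ar1} proved that $E_\alpha\simeq E_\beta$ if and only if $\alpha$ and $\beta$ are cocycle conjugate. Theorem \ref{main} therefore has the following consequence.

\begin{corollary}
Let $\alpha$ and $\beta$ be $E_0$-semigroups. Then $F^\infty(E_\alpha)\simeq F^\infty(E_\beta)$ if and only if $\cA(E_\alpha)\simeq\cA(E_\beta)$, if and only if $(\beta_t)$ is cocycle conjugate to $(\alpha_{ct})$ for some $c>0$.
\end{corollary}

Let $Aut(E)$ be the automorphism group of the product system $E$. For $E=E_\alpha$, this is the gauge group of $\alpha$.

\begin{corollary}
\begin{enumerate}
\item[(i)] If $E$ is of type I and has finite index $n$, then $Aut(F^\infty(E))$ is the group of free holomorphic automorphisms of the noncommutative ball in $n+1$ variables. It is isomorphic to $Aut(\BB_{n+1})$.
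\item[(ii)] If $E$ is of type II or III, then $Aut(F^\infty(E))\simeq Aut(\cA(E))$, and there is an exact sequence
$$
1\to Aut(E)\to Aut(F^\infty(E))\to\{c>0:\ E\simeq E^{(c)}\}\to1.
$$
\item[(iii)] $E$ is of type I if and only if $F^\infty(E)\simeq F_d^\infty$ for some $d$, if and only if $F^\infty(E)$ has an automorphism which does not permute the spaces $S(E_t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{typeI} and the description of the completely isometric automorphisms of $F_{n+1}^\infty$ in \cite{DP}, \cite{Po-auto}. Part (ii) is the last assertion of Theorem \ref{main} with $G=E$. For (iii), combine Theorem \ref{main}, Theorem \ref{typeI}, and the example following the latter.
\end{proof}

The product system can even be recovered from the invariant subspaces of its creation operators.

\begin{corollary}
There is a unitary which carries the lattice of invariant subspaces of $S(G)$ onto that of $S(E)$ if and only if $G\simeq E^{(c)}$ for some $c>0$.
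\end{corollary}

\begin{proof}
By Theorem \ref{main}, it suffices to know that $\cL=\cR'$ is reflexive. If the fibres of $E$ are one dimensional, then $E\simeq\Gamma^0$, and this is Sarason's theorem \cite{Sa} for the analytic Toeplitz algebra. Otherwise, $\cL$ is a WOT-closed algebra whose commutant contains two isometries with orthogonal ranges. Every such algebra is reflexive, by Bercovici's theorem \cite{Be}.
\end{proof}

The proof of Theorem \ref{rigidity} needs both time operators to be selfadjoint for the same inner product. We do not know whether Theorem \ref{main} remains true for isomorphisms which are only completely bounded.

\end{document}
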